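# Chains of Vortex Rings in Three-Dimensional Bose-Einstein Condensates: Existence and Stability for Every Ring Number and Trap Aspect Ratio

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study stationary chains of $N$ vortex rings of alternating charge in the Thomas-Fermi limit of a harmonically trapped condensate, for every $N$ and every aspect ratio $\lambda=\omega_z/\omega_r$. Our particle picture includes the density modulation of the inter-ring interaction and the Kelvin modes of the rings. At leading order, there is exactly one axial stack and one concentric chain for each $N$. The double stack is stable for $1<\lambda<\sqrt2$. The concentric pair is stable for $2<\lambda<\sqrt7$, where a single ring is unstable. Every chain with $N\ge3$ is unstable in every trap, except for the triple stack at $\lambda=1/\sqrt2$, which is marginal. At the next order this point opens into a stability window, whose width scales with the chemical potential as $(\ln\mu)^{-1/3}$.

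## I. Introduction

Vortex rings (VRs) are among the basic coherent structures of three-dimensional Bose-Einstein condensates [1,2]. They are analytically accessible in two limits of the Gross-Pitaevskii equation (GPE). Near the linear limit, stacks of VRs are built from oscillator eigenstates [3]. In the Thomas-Fermi (TF) limit of large chemical potential $\mu$, they become thin filaments [4,5]. There, a single VR is stable for $1\le\lambda\le2$ [6], and GPE spectra approach this interval as $\mu$ grows [7].

Much less is known about several rings. Wang *et al.* [8] continued the two-VR state at $\lambda=1$ and the three-VR state at $\lambda=2/3$ numerically to large $\mu$. They also proposed a particle picture (PP) for coaxial rings in an isotropic trap, using the interaction law of a uniform fluid, which described multi-VR states qualitatively. They left open how to include density modulations and non-coaxial deformations, and whether another aspect ratio could cure the instability of the three-VR state. Ruban [9] subsequently derived a leading-order model for like-signed strands near the equilibrium circle and applied it to vortex knots (see also Ref. [10]). To our knowledge, no counterpart of the single-ring stability interval is known for any stationary multi-VR state in a harmonic trap.

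Here we determine the stability of all alternating chains, and address these three questions in the TF limit. The leading-order outcome is:

| $N$ | Axial stack | Concentric chain |
|---|---|---|
| 2 | stable for $1<\lambda<\sqrt2$ | stable for $2<\lambda<\sqrt7$ |
| 3 | unstable unless $\lambda=1/\sqrt2$ | unstable for all $\lambda$ |
| $\ge4$ | unstable for all $\lambda$ | unstable for all $\lambda$ |

Section II derives the PP, including its first correction. Section III treats existence, then the spectra of two and of many rings, and finally the stabilization of three rings. Section IV discusses limitations and open problems. Three technical proofs are given in the Appendices.

## II. Theoretical Model Setup

### A. The Gross-Pitaevskii equation

In radial oscillator units, and with $\alpha=\lambda^2$, the GPE reads

$$i\psi_t=-\tfrac12\nabla^2\psi+\tfrac12(r^2+\alpha z^2)\psi+|\psi|^2\psi-\mu\psi. \tag{1}$$

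For $\mu\gg1$ the background density is $\rho=\max[\mu-(r^2+\alpha z^2)/2,\,0]$, and vortex motion is slow compared with sound. The flow then obeys $\nabla\cdot(\rho\mathbf v)=0$. Its energy is $E=\frac12\int\rho|\mathbf v|^2d^3r$, cut off at the local core radius, which is proportional to $\rho^{-1/2}$. Filaments $r_j(\theta,t)$, $z_j(\theta,t)$ of charge $s_j=\pm1$ move according to [4,5,9]

$$2\pi s_jw\,\partial_tz_j=\frac{\delta E}{\delta r_j},\qquad 2\pi s_jw\,\partial_tr_j=-\frac{\delta E}{\delta z_j},\qquad w=r\rho. \tag{2}$$

This standard asymptotic form of Eq. (1) is our starting point. Stability always means spectral stability within it, and $N$ is fixed as $\mu\to\infty$.

### B. The density-weighted particle picture

The weight $w$ has its maximum $w_0=r_0\rho_0$ on the circle $r=r_0=\sqrt{2\mu/3}$, $z=0$. Setting $r=r_0(1+x)$ and $z=r_0y$ gives exactly

$$W\equiv w/w_0=1-\tfrac12(3x^2+\alpha y^2)-\tfrac12(x^3+\alpha xy^2). \tag{3}$$

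Consider first coaxial rings at the points $\mathbf x_j=(x_j,y_j)$. The stream function, in units of $w_0$, solves

$$-\nabla\cdot(W^{-1}\nabla\Psi)=2\pi\sum_js_j\,\delta^2(\mathbf x-\mathbf x_j)$$

and vanishes on the axis and on the TF surface. The Green's function of this problem is $\sqrt{W(\mathbf x)W(\mathbf x')}\,\Gamma(\mathbf x,\mathbf x')$, where

$$(-\nabla^2+\mathcal V)\Gamma=2\pi\delta^2(\mathbf x-\mathbf x'),\qquad \mathcal V=\frac{3|\nabla W|^2}{4W^2}+\frac{(3+\alpha)(1+x)}{2W}. \tag{4}$$

Write $\Gamma=-\ln d+g(\mathbf x,\mathbf x')$ with $d=|\mathbf x-\mathbf x'|$. The function $g$ is symmetric, and is smooth up to terms of order $d^2\ln d$. Integration by parts gives

$$\frac{E}{2\pi^2w_0}=\sum_jW_j\Big[\Lambda+\tfrac12\ln\frac{\rho_j}{\rho_0}+g(\mathbf x_j,\mathbf x_j)\Big]+\sum_{j\ne k}s_js_k\sqrt{W_jW_k}\,\Gamma(\mathbf x_j,\mathbf x_k), \tag{5}$$

where $\Lambda=\ln\mu+O(1)$ includes the core constant. Self-induction, trapping and interaction thus come from a single energy.

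The trap and interaction forces balance at separations of order $\Lambda^{-1/2}$. We therefore set

$$\mathbf x_j=\delta X_j,\qquad X_j=(u_j,v_j),\qquad \delta=\sqrt{2/\Lambda}.$$

Using $\rho/\rho_0=W/(1+x)$ in Eq. (5), we find $E=\text{const}-4\pi^2w_0[F+\delta F_1+O(\delta^2\ln\delta)]$, with

$$F=\tfrac12\sum_j(3u_j^2+\alpha v_j^2)+\sum_{j<k}s_js_k\ln|X_j-X_k|, \tag{6}$$

$$F_1=\sum_j\Big(\tfrac12u_j^3+\tfrac\alpha2u_jv_j^2+\tfrac14u_j+\beta Q\,s_ju_j\Big). \tag{7}$$

Here $Q=\sum_js_j$ and $\beta=-\partial_xg(\mathbf x,0)|_{\mathbf x=0}$; the corresponding $y$ derivative vanishes by symmetry. The constant $\beta(\alpha)$ is the only nonlocal quantity at this order. We will need only that $\beta\ge0$, which is proved in Appendix C.

Now let $X_j$ depend on $\theta$. The energy has three contributions:

(i) The term proportional to $\Lambda$ is $\pi\Lambda\sum_j\oint\rho\,dl$. Expanding the arclength adds $\pi w_0\sum_j\int|\partial_\theta X_j|^2d\theta$ to the trap term.

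(ii) The singular part of the mutual energy is the Biot-Savart integral $\pi\rho_0s_js_k\oint\oint d\mathbf l\cdot d\mathbf l'/|\mathbf R-\mathbf R'|$. To leading order it equals $-2\pi w_0s_js_k\int\ln|X_j-X_k|\,d\theta$ plus a constant.

(iii) The density corrections to this kernel are one power less singular. Like the nonlogarithmic self-energy, they change by at most $O(w_0\delta\ln\delta)$ under displacements of size $\delta$.

With $\tau=\Omega t$ and $\Omega=(r_0\delta)^{-2}=3\Lambda/(4\mu)$, Eq. (2) becomes

$$s_j\partial_\tau v_j=-\partial_\theta^2u_j-\frac{\partial F}{\partial u_j},\qquad s_j\partial_\tau u_j=\partial_\theta^2v_j+\frac{\partial F}{\partial v_j}, \tag{8}$$

up to $O(\delta\ln\delta)$. This is the mixed-charge version of Ruban's model [9], a trapped analogue of the Klein-Majda-Damodaran equations [11].

The error estimate holds at fixed azimuthal number $n$. Modes of large $n$ are dominated by line tension, so they have positive energy and are stable.

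## III. Results

### A. Existence

Let $s_j=(-1)^{j+1}$. An *axial stack* has $X_j=(0,a_j/\sqrt\alpha)$ and a *concentric chain* has $X_j=(a_j/\sqrt3,0)$, where $a_1<\dots<a_N$. Writing $a_{jk}=a_j-a_k$, both are stationary solutions of Eq. (8) precisely when

$$a_j+\sum_{k\ne j}\frac{s_js_k}{a_{jk}}=0. \tag{9}$$

The same system governs aligned vortices in two dimensions. There, Barry and Kevrekidis [12] solved it for small $N$ and conjectured that it is solvable for all $N$.

*For every $N$, Eq. (9) has exactly one ordered solution.* Its solutions are the critical points of

$$\Phi=\tfrac12\sum_ja_j^2+U,\qquad U=\sum_{j<k}s_js_k\ln|a_{jk}|.$$

Appendix A shows that $U$ is convex, despite its mixed signs, and that $\Phi$ attains its minimum. This gives existence and uniqueness, and hence also $a_{N+1-j}=-a_j$.

The Hessian of $U$ at the solution is the positive semidefinite matrix $M$ defined by

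$$(Mf)_j=-\sum_{k\ne j}s_js_k\frac{f_j-f_k}{a_{jk}^2}. \tag{10}$$

We denote its eigenvalues by $0=m_1\le\dots\le m_N$. Equation (9) gives $Ma=a$, so $m_2\le1$. For $N\le5$, splitting $M$ into even and odd blocks leaves at most quadratic equations, with the following solutions:

| $N$ | Values of $a_j^2$ | Eigenvalues of $M$ |
|---|---|---|
| 2 | $1/2$ | $0,\ 1$ |
| 3 | $0,\ 1/2$ | $0,\ 1,\ 6$ |
| 4 | $\frac12\big(1\pm\sqrt{2\sqrt2-2}\big)$ | $0,\ 1,\ 2,\ 7+4\sqrt2$ |
| 5 | $0,\ 1-\frac{\sqrt3}2,\ \frac{\sqrt3}2$ | $0,\ 1,\ 5+2\sqrt3,\ 8+3\sqrt3\pm\sqrt{51+28\sqrt3}$ |

For $N=5$, the values are $(m_3,m_4,m_5)\approx(3.22,\,8.46,\,23.17)$.

Since the logarithm is harmonic, the Hessian $K$ of $F$ splits into blocks along and across the chain:

$$\begin{aligned}&\text{stack:}&K_\parallel&=\alpha(1+M),&K_\perp&=3-\alpha M,\\&\text{concentric:}&K_\parallel&=3(1+M),&K_\perp&=\alpha-3M.\end{aligned} \tag{11}$$

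Whenever $K_\perp$ is invertible, the implicit function theorem continues the chain to a steady state of Eq. (5) for large $\mu$.

For a stack, summing the radial equations and using $\sum_ja_j^2=\nu\equiv\lfloor N/2\rfloor$ (Appendix B) gives the mean radius

$$r_c\simeq\sqrt{\frac{2\mu}3}\left[1-\frac{N+2\nu+4\beta Q^2}{6N\Lambda}\right]. \tag{12}$$

The correction is always negative, as observed for one ring in Ref. [8]. For two rings, located at $z=\pm z_c$,

$$r_c\simeq\sqrt{\frac{2\mu}3}\Big(1-\frac1{3\Lambda}\Big),\qquad z_c\simeq\frac1\lambda\sqrt{\frac{2\mu}{3\Lambda}}. \tag{13}$$

### B. The spectrum of two rings

Perturb a chain by a mode proportional to $e^{i\omega\tau}\cos n\theta$, whose physical frequency is $\Omega\omega$. With $S=\mathrm{diag}(s_j)$, Eq. (8) shows that $\omega^2$ is an eigenvalue of

$$S(n^2-K_\parallel)S\,(n^2-K_\perp). \tag{14}$$

For $N=1$ we recover $\omega^2=(n^2-3)(n^2-\alpha)$ [6].

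For $N=2$, the matrix $S$ exchanges the two eigenvectors of $M$. The full spectrum of the double stack is therefore

$$\omega_1^2=(n^2-\alpha)(n^2-3+\alpha),\qquad\omega_2^2=(n^2-3)(n^2-2\alpha). \tag{15}$$

*All these values are positive exactly when $1<\lambda<\sqrt2$.* Below this window the tilting mode $n=1$ is unstable, and above it the quadrupolar mode $n=2$ is unstable. Inside it, all eigenvalues of $K$ lie in $(1,4)$. The energy is then definite in each azimuthal sector, so stability survives the small corrections to Eq. (8).

The isotropic trap of Ref. [8] lies at the lower edge, where the $n=1$ zero mode is a rigid rotation. For $n=0$, the slower mode has in-phase axial motion and the faster one has in-phase radial motion, as found there. Their limiting period ratio is $\sqrt3$, compared with $27.9/12.0\approx2.3$ reported at $\mu\approx16$.

For the concentric pair, Eq. (14) gives

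$$\omega_1^2=(n^2-3)(n^2+3-\alpha),\qquad\omega_2^2=(n^2-6)(n^2-\alpha). \tag{16}$$

*All these values are positive exactly when $2<\lambda<\sqrt7$.* Two rings can thus stabilize each other in a trap where one alone is unstable.

In this window the energy is indefinite only for $n=2$, where $\omega^2=7-\alpha$ and $2(\alpha-4)$. These values are distinct unless $\alpha=5$. Stability therefore persists at large finite $\mu$, except possibly near the resonance $\lambda=\sqrt5$.

### C. Instability of longer chains

We now show that *for $N\ge3$ and every $\lambda>0$, both chains have an exponentially growing mode, except for the stack with $N=3$ and $\lambda=1/\sqrt2$.* By continuity, any family of steady states converging to one of these unstable chains is unstable for large $\mu$.

Let $p_k$ and $q_k$ be the eigenvalues of $K_\parallel$ and $K_\perp$ in increasing order. We use a matrix form of the Jones-Grillakis criterion [13]:

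(∗) If a square $n^2$ lies strictly between $p_k$ and $q_k$ for some $k$, then mode $n$ is unstable.

To verify this, set $P_1=S(n^2-K_\parallel)S$ and $P_2=n^2-K_\perp$, and consider the symmetric matrix

$$\begin{pmatrix}P_1&\kappa\\\kappa&-P_2\end{pmatrix}.$$

At $\kappa=0$ it has at least $N+1$ eigenvalues of one strict sign. For large $\kappa$ it has $N$ of each sign. It is therefore singular at some $\kappa>0$, and then $-\kappa^2$ is an eigenvalue of $P_1P_2$.

For general $N$ we also need information on $M$. Let $R=s^TMs/N$ and $C=N(N-1)-\nu$. Appendix B proves that

$$3\,\mathrm{tr}M=NR+C,\qquad R\ge\tfrac14N(3N-4), \tag{17}$$

and that, for $N\ge6$,

$$m_N\ge\tfrac{12}{11}R. \tag{18}$$

*Axial stacks.* Here $p_k=\alpha(1+m_k)$ and $q_k=3-\alpha m_{N+1-k}$. Suppose that no mode grows, and put $\chi=1/\alpha$. Applying (∗) with $n=0$ and $n=1$ gives

$$\chi\ge m_N/3,\qquad\text{and}\qquad m_k<\chi-1\ \Longrightarrow\ m_{N+1-k}\ge2\chi. \tag{19}$$

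For $N=3$, the first condition gives $\chi\ge2$, and the second, at $k=2$, gives $\chi\le2$. For $N=4$ and $5$, the table shows that the first condition makes the second fail at $k=3$.

For $N\ge6$ we have $\chi\ge7$, so $m_2<\chi-1$ and hence $m_{N-1}\ge2\chi$. Equation (19) also implies $m_k+m_{N+1-k}\ge2(\chi-1)$ for every $k$. Therefore

$$3\,\mathrm{tr}M\ge3\big[m_N+2\chi+(N-4)(\chi-1)\big]\ge(N+1)m_N-3N+12.$$

By Eqs. (17) and (18), this requires $(N+12)R/11\le C+3N-12$. Inserting the lower bound on $R$ and $\nu\ge(N-1)/2$ gives

$$3N^3-12N^2-114N+506\le0.$$

The left side equals 38 at $N=6$ and increases thereafter, which is a contradiction.

Non-coaxial motion is essential to this result. For $\alpha m_N<3$ the stack is a strict local minimum of $F$, so a coaxial PP would declare it stable for every $N$.

*Concentric chains.* Here $p_k=3(1+m_k)$ and $q_k=\alpha-3m_{N+1-k}$. Suppose again that no mode grows. Since $p_1=3$, criterion (∗) gives $q_1\ge1$, that is, $\alpha\ge3m_N+1$.

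For $N=3,4,5$ we have $p_2=6$, so $q_2\le9$. Then $m_N-m_{N-1}\le8/3$, which the table contradicts.

For $N\ge6$, note that (∗) implies $q_k\le(\sqrt{p_k}+1)^2$. Averaging over $k$ and using the concavity of the square root, we obtain

$$3m_N\le2\bar p+2\sqrt{\bar p}-3\le\tfrac{11}5\bar p+2,\qquad\bar p=3+R+C/N.$$

Since $R\ge7N/2\ge21$, we have $\bar p\le R+N+2\le29R/21$. Hence $3m_N\le47R/15<36R/11$, contradicting Eq. (18).

### D. Stabilization of three rings

It remains to examine the triple stack near $\alpha=1/2$. At that point $K$ has the simple eigenvalues $0,\frac12,1,\frac52,3,\frac72$, so all modes with $n\ge2$ have positive energy.

To evaluate Eq. (14), note that $S$ fixes $(1,0,-1)$. In the normalized basis along $(1,1,1)$ and $(1,-2,1)$, it has diagonal entries $\pm1/3$ and off-diagonal entries $2\sqrt2/3$. This gives

$$n=0:\ \ \omega^2=0,\ \tfrac52,\ \tfrac{19}2;\qquad n=1:\ \ \omega^2=0,\ \tfrac14(9\pm\sqrt{41}). \tag{20}$$

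The nonzero frequencies are simple, so they remain real under small Hamiltonian perturbations. Stability is decided by the two zeros, and hence by $F_1$.

Consider the mirror-symmetric configurations $X_{1,3}=(c+h/3,\mp b)$ and $X_2=(c-2h/3,0)$. By symmetry, critical points within this family are steady states. On it,

$$F=\tfrac92c^2+h^2+\alpha b^2+\ln 2b-\ln(b^2+h^2). \tag{21}$$

At the marginal state, $(c,h,b)=(0,0,1)$, Eq. (7) gives

$$\partial_hF_1=\gamma\equiv\frac{1+8\beta}6\ge\frac16, \tag{22}$$

with $\beta$ evaluated at $\alpha=1/2$. The force that buckles the stack therefore cannot vanish.

Put $\sigma=1-2\alpha$ and $\epsilon=(\gamma\delta)^{1/3}$, and take $h=O(\epsilon)$ and $\sigma=O(\epsilon^2)$. The equations for $c$ and $b$ are nondegenerate. They give $c=O(\epsilon^3)$ and $b^{-2}=1-\sigma+2h^2+O(\epsilon^3)$. The equation for $h$ then becomes

$$2h(\sigma-h^2)+\gamma\delta=O(\epsilon^4). \tag{23}$$

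This is an imperfect subcritical pitchfork. We follow the branch $h<0$, on which the middle ring is the widest and

$$\sigma\simeq h^2+\frac{\gamma\delta}{2|h|}. \tag{24}$$

In the orthonormal coordinates $(\sqrt2\,b,\sqrt{2/3}\,h)$, differentiating Eq. (21) gives the block of $K$ that contains both critical eigenvalues:

$$\begin{pmatrix}1-\sigma-2h^2&2\sqrt3\,h\\2\sqrt3\,h&3\sigma+3h^2\end{pmatrix}+O(\epsilon^3).$$

Its eigenvalues are

$$k_0=3(\sigma-3h^2)+O(\epsilon^3),\qquad k_1=1+10h^2-\sigma+O(\epsilon^3). \tag{25}$$

The terms omitted from Eq. (8) are $O(\epsilon^3\ln\epsilon)$, so they do not affect these $O(\epsilon^2)$ shifts. By the symmetry $\theta\to-\theta$, they also do not couple the cosine and sine modes.

In each sector, the product of the three values of $\omega^2$ is $\det(n^2-K)$. The small value of $\omega^2$ thus has the sign of $k_0$ for $n=0$, and the sign of $k_1-1$ for $n=1$. Both are positive when $3h^2<\sigma<10h^2$.

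By Eq. (24), *as $\mu\to\infty$ there is a stable three-VR state in the window*

$$3\Big(\frac{\gamma\delta}4\Big)^{2/3}<1-2\lambda^2<10\Big(\frac{\gamma\delta}{18}\Big)^{2/3}, \tag{26}$$

whose edges are given to leading order. They equal $1.19(\gamma\delta)^{2/3}$ and $1.46(\gamma\delta)^{2/3}$, so the window is nonempty and its width scales as $(\ln\mu)^{-1/3}$. The first edge is a fold of the branch, and the second is the onset of the $n=1$ instability.

This confirms, in the TF limit, the suggestion of Ref. [8] that tuning the trap can stabilize three rings.

## IV. Discussion and Future Challenges

We have classified the stability of axial stacks and concentric chains of alternating VRs in the TF limit, for all ring numbers and aspect ratios. Two rings have closed-form spectra and two separate stability windows. Three stacked rings are stabilized by a slight buckling in a narrow range of prolate traps. No aspect ratio stabilizes a chain of four or more.

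The statements about Eq. (8) are exact. Their transfer to the GPE rests on the usual filament asymptotics, and we have not proved convergence of the Bogoliubov-de Gennes spectrum. The expansion parameter also decreases only logarithmically. At $\mu\sim10$ one has $\delta\approx1$, so sizable shifts of the thresholds are expected, as for one ring [7]. In particular, Eq. (26) should not be used quantitatively there.

A natural next step is to continue the concentric pair and the buckled triplet numerically in the $(\lambda,\mu)$ plane. It also remains open whether clusters whose cores are not aligned in the $(r,z)$ plane, such as zigzags or polygons, can be stable for $N\ge4$.

## Appendix A: Convexity and existence

For even $N$, let $o_i=a_{2i-1}$, $e_k=a_{2k}$ and $\mathcal C_{ik}=1/(o_i-e_k)$. Cauchy's determinant formula gives $U=\ln|\det\mathcal C|$.

We use a classical consequence of the interlacing of the $o_i$ and $e_k$:

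$$\frac{\prod_k(\zeta-e_k)}{\prod_i(\zeta-o_i)}=1+\sum_i\frac{c_i}{o_i-\zeta},\qquad c_i>0.$$

Subtracting the values at two distinct zeros $e_k$ and $e_l$ yields $\sum_ic_i\mathcal C_{ik}\mathcal C_{il}=0$. Hence $\mathcal O=D_1\mathcal CD_2$ is orthogonal for suitable positive diagonal matrices $D_1$ and $D_2$.

Now vary $a$ along a direction $f$, keeping $D_1$ and $D_2$ fixed. With $L_{ik}=(f_{2i-1}-f_{2k})/(o_i-e_k)$, we have $\mathcal O'_{ik}=-\mathcal O_{ik}L_{ik}$ and $\mathcal O''_{ik}=2\mathcal O_{ik}L_{ik}^2$. In the Frobenius norm,

$$U''=\mathrm{tr}(\mathcal O^T\mathcal O'')-\mathrm{tr}\big[(\mathcal O^T\mathcal O')^2\big]\ge2\|\mathcal O'\|^2-\|\mathcal O'\|^2\ge0.$$

For odd $N$, append a fixed point $a_{N+1}$ and send it to infinity. Its contribution to $U''$ vanishes in the limit, so $U$ is again convex.

To see that $\Phi$ attains its minimum, let $d_j=a_{j+1}-a_j$ and $\ell=a_N-a_1$. Then

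$$U+\nu\ln\ell=\sum_j\sum_{k>j}(-1)^{k-j+1}\ln(\ell/a_{kj}).$$

Each inner sum alternates, with nonnegative decreasing terms. It is at least $\ln(1+d_{j+1}/d_j)$ for $j\le N-2$, and it equals $\ln(\ell/d_{N-1})$ for $j=N-1$. Telescoping from any index $i$ gives

$$\Phi\ge\tfrac12|a|^2-\nu\ln\ell+\ln(\ell/d_i).$$

Since $|a|^2\ge\ell^2/2$, on a sublevel set of $\Phi$ the vector $a$ is bounded, while $\ell$ and all the $d_i$ stay away from zero. The sublevel sets are therefore compact.

## Appendix B: Sum rules

Multiplying Eq. (9) by $a_j$ or by $a_j^3$ and summing gives

$$\sum_ja_j^2=\frac{N-Q^2}2=\nu,\qquad\sum_ja_j^4=\frac{3\nu}2-Q\sum_js_ja_j^2-\frac12\Big(\sum_js_ja_j\Big)^2\le\frac{3\nu}2. \tag{B1}$$

The inequality holds because $Q=0$ for even $N$. For odd $N$, we have $Q=1$ and $\sum_js_ja_j^2=2(a_1^2-a_2^2+\cdots)\ge0$.

Let $A_j$ be the sum of $a_{jk}^{-2}$ over the rings $k$ of charge opposite to ring $j$. Let $B_j$ be the same sum over the other rings of equal charge. Put $A=\sum_jA_j$ and $B=\sum_jB_j$. Then

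$$\mathrm{tr}M=A-B,\qquad(Ms)_j=2s_jA_j,\qquad NR=2A.$$

In the spirit of the generating-function method [14], partial fractions and Eq. (9) give

$$\Big(\sum_j\frac{s_j}{\zeta-a_j}\Big)^2=\sum_j\Big[\frac1{(\zeta-a_j)^2}-\frac{2a_j}{\zeta-a_j}\Big].$$

The constant and linear terms of the Laurent series at $\zeta=a_j$ yield

$$A_j-3B_j=-a_j^2-2\sum_{k\ne j}\frac{a_k}{a_{jk}},\qquad\sum_{k\ne j}\frac{1+s_js_k}{a_{jk}^3}=2a_jA_j-\sum_{k\ne j}\frac1{a_{jk}}.$$

We sum the first relation over $j$, and sum the second after multiplying it by $a_j$. The results are

$$A-3B=C,\qquad2\sum_ja_j^2A_j=B+\tfrac12N(N-1). \tag{B2}$$

The first of these is the trace formula in Eq. (17).

Next let $G_j=\sum_{k\ne j}a_{jk}^{-1}$. The classical identities $\sum_jG_j^2=A+B$ and $\sum_ja_jG_j=N(N-1)/2$, together with the Cauchy-Schwarz inequality, give

$$A+B\ge\frac{N^2(N-1)^2}{4\nu}\ge\frac{N(N-1)^2}2.$$

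Since $R=[3(A+B)+C]/(2N)$ and $C\ge N(N-3/2)$, the bound on $R$ in Eq. (17) follows.

Finally, let $N\ge6$, so that $3/7\le\nu/N\le1/2$ and $N\le2R/7$. Take averages over $j$. Equation (B1) gives $\mathrm{Var}(a_j^2)\le1/2$, and Eq. (B2) gives $\langle2A_ja_j^2\rangle\le(R+N)/6$. Hence

$$-\mathrm{Cov}(2A_j,a_j^2)\ge\frac{3R}7-\frac{R+N}6\ge\frac{3R}{14}.$$

By the Cauchy-Schwarz inequality, $\mathrm{Var}(2A_j)\ge9R^2/98>R^2/11$. Because $M\ge0$,

$$m_N\ge\frac{|Ms|^2}{s^TMs}=R+\frac{\mathrm{Var}(2A_j)}R\ge\frac{12}{11}R,$$

which is Eq. (18).

## Appendix C: The sign of $\beta$

Take a point of the condensate with $x>0$. Then $x<\sqrt3-1$, and Eq. (3) gives

$$0<W(x,y)\le W(-x,y),\qquad|\nabla W(x,y)|\ge|\nabla W(-x,y)|.$$

The mirror point therefore lies in the condensate, and Eq. (4) shows that $\mathcal V(x,y)\ge\mathcal V(-x,y)>0$.

Place the source of $\Gamma$ at the origin, and define $D(x,y)=\Gamma(-x,y)-\Gamma(x,y)$ for $x\ge0$. The logarithmic singularities cancel. Since $\Gamma\ge0$,

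$$[-\nabla^2+\mathcal V(x,y)]D=[\mathcal V(x,y)-\mathcal V(-x,y)]\,\Gamma(-x,y)\ge0.$$

Moreover, $D=0$ on $x=0$ and $D\ge0$ on the TF surface. The maximum principle gives $D\ge0$, and hence $2\beta=\partial_xD(0,0)\ge0$.
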